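\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate,tabularx,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\KTB}{\mathsf{KTB}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Oc}{\mathfrak{O}}
\newcommand{\Sp}{\mathfrak{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LO}{Log(\mathcal{O})}
\newcommand{\LS}{Log(\mathcal{S})}
\let\leq=\leqslant
\let\geq=\geqslant

\title{Locally tabular logics of infinite modal depth}
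\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A modal logic has \textit{finite modal depth} if, for some fixed $d$, every formula is equivalent in it to one of modal depth at most $d$. Such logics are locally tabular, and the converse is an open problem going back to Shehtman. We refute it: the logic of the cocktail party graphs is a finitely axiomatizable, locally tabular extension of $\KTB$ of infinite modal depth.

We then show that above $\KTB$ every counterexample has the same cause. A locally tabular extension of $\KTB$ has finite modal depth as soon as its finite frames omit a \textit{co-matching} of some size, and this omission is expressed by an explicit sequence of formulas. For subframe logics the condition is also necessary. It follows that a locally tabular subframe extension of $\KTB$ has infinite modal depth iff it is contained in one of two decidable logics.
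\end{abstract}

\maketitle

\section{Introduction}

A normal modal logic $L$ is \textit{locally tabular} if, for every $k$, there are only finitely many formulas in $k$ variables up to equivalence in $L$. The most direct way to establish this property is to bound the nesting of modal operators. We say that $L$ has \textit{finite modal depth} if there is a number $d$ such that every formula, in any number of variables, is $L$-equivalent to a formula of modal depth at most $d$. For instance, $d=1$ works for $\mathsf{S5}$.

Both properties have a simple meaning in Kripke frames. Color the points of a frame, and repeatedly separate the points that do not see the same color classes. Local tabularity requires this process to stop after a number of rounds that is bounded in terms of the number of colors. Finite modal depth requires a bound that is independent of the number of colors.

For transitive logics the two properties coincide. An extension of $\mathsf{K4}$ is locally tabular iff it has finite height \cite{Seg,Mak}, and Shehtman \cite{She} showed that these logics have finite modal depth. The question of whether \emph{every} locally tabular modal logic has finite modal depth goes back to \cite{She}. The general theory has since been developed in \cite{SS,Sha}, and Kontchakov, Kuijer and Wolter \cite{KKW} record the question as open in November 2026. The closest earlier result is due to Almeida \cite{Alm}, who refuted the intuitionistic analogue, where implications are counted instead of boxes. His example does not transfer to modal logic, because an intermediate logic of infinite height has no locally tabular modal companion.

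In this paper we answer the question negatively. We work above the \textit{Brouwerian logic}
\[
\KTB\coloneqq \mathsf{K}+(p\to\Diamond p)+(p\to\Box\Diamond p),
\]
whose frames are the undirected graphs with a loop at each point. The counterexample is the logic of the \textit{cocktail party graphs}, in which every point is adjacent to all points but one. It is locally tabular, yet its formulas in $k$ variables require modal depth at least $2^{k-1}-1$ (Theorem \ref{thm counter}). It is also finitely axiomatizable (Proposition \ref{prop axioms}).

Most of the paper is devoted to showing that this example is typical. Our method comes from Bezhanishvili, Martins and Moraschini \cite{BMM}, who proved that a bi-intermediate logic of co-trees is locally tabular iff it contains the Jankov formula of a finite comb. They first match a formula with a forbidden substructure, then color the forbidden frames so as to witness the failure of the property, and finally analyze the colorings of all the other frames. We follow this plan, with the number of rounds in place of the size of an algebra. The role of the combs is taken by the \textit{co-matchings}, that is, families of points $a_i,b_i$ such that $a_i$ is adjacent to $b_j$ iff $i\neq j$. The third step needs a new argument.

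The outcome is a sequence of formulas $\delta_n$ with two properties. Firstly, every locally tabular extension of $\KTB$ that contains some $\delta_n$ has finite modal depth. Secondly, every subframe extension of $\KTB$ of finite modal depth contains some $\delta_n$ (Theorem \ref{thm main}). For subframe logics we derive a characterization by forbidden subgraphs, and a test that compares $L$ with just two logics (Corollary \ref{cor criterion}). The restriction to subframe logics in the second property cannot be removed (Example \ref{ex hubs}). These results use a theorem of M\"ahlmann \cite{Mah} on graphs of bounded shrub-depth, which the counterexample does not need.

\section{Preliminaries}

We refer to \cite{BRV,CZ} for the standard notions of modal logic.

\subsection{Modal logics}

By a \textit{logic} we mean a normal modal logic with one modality. In a frame $\F=(W,R)$, a point $u$ \textit{sees} a set $X$ if $uRv$ for some $v\in X$, and $\Diamond X$ is the set of points that see $X$. The logic of a class $\C$ of frames is denoted by $Log(\C)$. Every locally tabular logic has the finite model property (FMP for short).

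A logic $L$ has \textit{modal depth at most $d$} if every formula $\varphi$ is $L$-equivalent to a formula $\psi$ of modal depth at most $d$. By substitution, we may assume that all variables of $\psi$ occur in $\varphi$. Hence $L$ is locally tabular. Clearly, the extensions of $L$ have modal depth at most $d$ too.

Let $\varphi^p$ be the result of replacing every $\Box\psi$ in $\varphi$ by $\Box(p\to\psi)$, recursively, where $p$ is a new variable. We call $L$ a \textit{subframe logic} if $\varphi\in L$ implies $p\to\varphi^p\in L$ (see \cite{Fine,Wol}). We only use the fact that the frames of such a logic are closed under induced subframes.

\subsection{Colorings}

A \textit{coloring} of a frame is an equivalence relation $\equiv_0$ on its points. Its \textit{refinements} are defined by
\[
u\equiv_{j+1}v\iff u\equiv_j v\text{ and $u,v$ see the same classes of }\equiv_j.
\]
We write $[u]_j$ for the class of $u$ under $\equiv_j$. If ${\equiv_j}={\equiv_{j+1}}$, then the sequence is constant from $j$ on. The \textit{depth} $dp(\F)$ of a finite frame $\F$ is the least $j$ such that ${\equiv_j}={\equiv_{j+1}}$ for every coloring of $\F$. It is smaller than the number of points.

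Refinement commutes with restriction to generated subframes. If $\equiv_0$ is agreement on $k$ variables in a model, then $u\equiv_j v$ iff $u$ and $v$ satisfy the same formulas of modal depth at most $j$ in these variables \cite[Sec.\ 2.3]{BRV}.

\begin{Lemma}\label{lem depth}
Let $\C$ be a class of finite frames. Then $Log(\C)$ has modal depth at most $d$ iff $dp(\F\uplus\G)\leq d$ for all $\F,\G\in\C$.
\end{Lemma}

\begin{proof}
Suppose that $Log(\C)$ has modal depth at most $d$. Every coloring of $\F\uplus\G$ is induced by a valuation of finitely many variables. If $u\equiv_d v$, then $u$ and $v$ agree on all formulas in these variables, so $u\equiv_{d+1}v$.

Conversely, let $\varphi$ be a formula in $k$ variables. Up to equivalence in $\mathsf K$ there are finitely many formulas of modal depth at most $d$ in these variables. So the set of those true at a given point is described by a single formula of modal depth at most $d$. By assumption, two points of models on members of $\C$ that have the same description agree on $\varphi$. Thus $\varphi$ is equivalent to the disjunction of the descriptions of the points where it holds.
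\end{proof}

\subsection{Graphs}

A \textit{graph} is a reflexive and symmetric frame. In a symmetric frame we call related points \textit{adjacent}, or \textit{neighbors}, and call the pairs in $R$ \textit{edges}. The names of the first two configurations below are taken from \cite{FPST}.

\begin{Definition}
Distinct points $a_1,\dots,a_n,b_1,\dots,b_n$ of a graph form:
\begin{enumerate}[\normalfont(i)]
\item an \textit{$n$-co-matching} if $a_i$ is adjacent to $b_j$ iff $i\neq j$;
\item an \textit{$n$-ladder} if $a_i$ is adjacent to $b_j$ iff $i\leq j$;
\item an \textit{$n$-twin path} if, whenever $i\neq j$ and $w\in\{a_j,b_j\}$, the point $w$ is adjacent to exactly one of $a_i,b_i$ iff $|i-j|=1$.
\end{enumerate}
In (i) and (ii), nothing is assumed about the edges among the $a_i$ or among the $b_i$.
\end{Definition}

A \textit{tree model} of height $d$ with $k$ sorts of a graph $(W,R)$ consists of equivalence relations
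\[
W^2=E_1\supseteq E_2\supseteq\dots\supseteq E_{d+1}=Id_W,
\]
a map $s$ from $W$ to a set of at most $k$ \textit{sorts}, and symmetric relations $H_1,\dots,H_d$ on the sorts, such that
\[
\text{if }(u,v)\in E_l\smallsetminus E_{l+1},\text{ then }\big(uRv\iff s(u)\,H_l\,s(v)\big).
\]
A class of finite graphs has \textit{bounded shrub-depth} if, for some $d$ and $k$, all its members have tree models of height $d$ with $k$ sorts \cite{GHNOO}.

Loops are ignored in the following definitions. Given a partition of the points of a graph, a \textit{flip} selects some pairs of parts (the two parts may coincide) and complements the adjacency between the parts of each selected pair. The \textit{half-graph} of order $t$ has points $a_i,b_i$ for $i\leq t$, and its edges join $a_i$ to $b_j$ for $i\leq j$. It is partitioned into its two sides. The graph $tP_t$ consists of $t$ disjoint paths with $t$ points each. It is partitioned into $t$ layers, the $i$-th of which contains the $i$-th point of each path.

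\begin{Theorem}[M\"ahlmann \cite{Mah}]\label{thm Mah}
A class of finite graphs has bounded shrub-depth iff there is $t$ such that none of its members has a flip of the half-graph of order $t$, or a flip of $tP_t$, as an induced subgraph.
\end{Theorem}

\begin{Corollary}\label{cor Mah}
A class of finite graphs whose members contain no $n$-ladder and no $n$-twin path, for some fixed $n$, has bounded shrub-depth.
\end{Corollary}

\begin{proof}
Put $t\coloneqq n+1$. In a flip of the half-graph of order $t$, either $a_i$ is adjacent to $b_j$ iff $i\leq j$, or $b_i$ is adjacent to $a_{j+1}$ iff $i\leq j$. Both cases give an $n$-ladder. In a flip of $tP_t$, the first $n$ points of any two of the paths form an $n$-twin path.
\end{proof}

\section{The logics of co-matchings}

For a nonempty set $I$ and $\alpha,\beta\in\{0,1\}$, let $\M_I^{\alpha\beta}$ be the graph with points $a_i,b_i$ $(i\in I)$ defined as follows:
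\begin{itemize}
\item $a_i$ is adjacent to $b_j$ iff $i\neq j$;
\item two distinct points $a_i,a_j$ are adjacent iff $\alpha=1$;
\item two distinct points $b_i,b_j$ are adjacent iff $\beta=1$.
\end{itemize}
We call $a_i$ and $b_i$ \textit{partners}, and use the subscript $n$ when $I=\{1,\dots,n\}$. The graphs $\Oc_I\coloneqq\M^{11}_I$ are the \textit{cocktail party graphs}, and the graphs $\Sp_I\coloneqq\M^{10}_I$ are the \textit{thick spiders}. Let $\mathcal O\coloneqq\{\Oc_n\colon n\geq1\}$ and $\mathcal S\coloneqq\{\Sp_n\colon n\geq 1\}$.

\begin{Lemma}\label{lem small}
For every model of $k$ variables on $\M_I^{\alpha\beta}$, there is a model on some $\M_n^{\alpha\beta}$ with $n\leq 2\cdot4^k$ such that each point of either model is bisimilar to a point of the other.
\end{Lemma}

\begin{proof}
The \textit{type} of $i\in I$ is the pair of sets of variables true at $a_i$ and at $b_i$. Let $J\subseteq I$ contain the indices whose type occurs once, and exactly two indices of every other type that occurs. Restrict the model to $\M_J^{\alpha\beta}$. If $i\in I$ and $j\in J$ have the same type, then $I\smallsetminus\{i\}$ and $J\smallsetminus\{j\}$ realize the same types. So relating $a_i$ to $a_j$ and $b_i$ to $b_j$, for all such $i$ and $j$, gives a bisimulation that is total in both directions.
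\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.5,point/.style={circle,fill=black,inner sep=1.5pt},label distance=4pt]
\foreach \i in {1,...,5}{
\node[point,label=above:{$a_\i$}] (a\i) at (\i,1.2) {};
\node[point,label=below:{$b_\i$}] (b\i) at (\i,0) {};
\draw[dashed] (a\i)--(b\i);}
\foreach \i in {1,3}{\draw[rounded corners] (\i-0.13,-0.17) rectangle (\i+1.13,0.17);}
\foreach \i in {2,4}{\draw[rounded corners] (\i-0.13,1.03) rectangle (\i+1.13,1.37);}
\end{tikzpicture}
\caption{The coloring of $\M_5^{\alpha\beta}$. Dashed lines join partners.}\label{fig}
\end{figure}

\begin{Lemma}\label{lem slow}
For $m\geq1$, the graph $\M_{2m+1}^{\alpha\beta}$ has a coloring with $2m+2$ classes such that ${\equiv_{m-1}}\neq{\equiv_m}$.
\end{Lemma}

\begin{proof}
Put $n\coloneqq2m+1$. The classes are $e_0\coloneqq\{a_1\}$, $e_n\coloneqq\{b_n\}$ and, for $0<i<n$,
\[
e_i\coloneqq\begin{cases}\{b_i,b_{i+1}\}&\text{if $i$ is odd,}\\ \{a_i,a_{i+1}\}&\text{if $i$ is even}\end{cases}
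\]
(see Figure \ref{fig}). Suppose that $0<i<n$ and that $e_i$ is still a class of $\equiv_j$. On their own side, its two points see the same classes: either all of them, or only $e_i$. On the other side, a point sees every class, except the class of its partner when this is a singleton. So $e_i$ is split by $\equiv_{j+1}$ iff one of the two partners forms a singleton class of $\equiv_j$.

These partners lie in $e_{i-1}$ and $e_{i+1}$. By induction on $j$, the set $e_i$ is a union of singleton classes of $\equiv_j$ iff $j\geq\min\{i,n-i\}$. In particular, $e_m$ is first split by $\equiv_m$.
\end{proof}

\begin{Theorem}\label{thm counter}
The logics $\LO$ and $\LS$ are decidable, locally tabular extensions of $\KTB$ of infinite modal depth. In each of them, for every $k\geq2$, some formula in $k$ variables is not equivalent to any formula of modal depth less than $2^{k-1}-1$.
\end{Theorem}

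\begin{proof}
By Lemma \ref{lem small}, equivalence of formulas in $k$ variables can be tested on a computable finite set of finite models. This gives decidability and local tabularity.

Put $m\coloneqq2^{k-1}-1$. The coloring of Lemma \ref{lem slow} has $2^k$ classes, so it is induced by a valuation of $k$ variables. Let all other variables be false everywhere. The two points of $e_m$ are distinguished by a formula in the $k$ variables, but by no formula of modal depth less than $m$.
\end{proof}

\begin{Proposition}\label{prop axioms}
$\LO$ is axiomatized over $\KTB$ by
\[
\Diamond^3p\to\Diamond^2p\qquad\text{and}\qquad \Diamond^2p\land\Diamond^2q\to\Diamond(p\lor q)\lor\Diamond^2(p\land q).
\]
\end{Proposition}

\begin{proof}
These are Sahlqvist formulas, so the logic that they axiomatize is determined by its connected graphs. In a connected graph, the first formula says that the diameter is at most $2$. The second then says that every point is nonadjacent to at most one point. Thus every $\Oc_n$ validates the axioms.

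Conversely, the points of a graph $\F$ with these properties are divided into nonadjacent pairs and points adjacent to everything. Let $I$ index these pairs and points. Send $a_i,b_i$ to the members of the $i$-th pair, or send both to the $i$-th point. This is a p-morphism from $\Oc_I$ onto $\F$. As $\Oc_I$ validates $\LO$ by Lemma \ref{lem small}, so does $\F$.
\end{proof}

\section{Cascade formulas and decompositions}

In this section we introduce the formulas that forbid co-matchings, and the structure theory of the frames that validate them.

\subsection{Cascade formulas}

\begin{Definition}
Let $n\geq2$. Subsets $T_1,\dots,T_n,Y_1,\dots,Y_n$ of a symmetric frame form an \textit{$n$-cascade} if $T_n\neq\emptyset$, every point of $T_j$ sees $Y_i$ whenever $i<j$, and one of the following holds:
\begin{enumerate}[\normalfont(I)]
\item every point of $Y_j$ sees $T_i$ whenever $i<j$, and for each $i$ there is no edge between $Y_i$ and $T_i$;
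\item for each $i$ every point of $Y_i$ sees $T_i$, and there is no edge between $Y_j$ and $T_i$ whenever $i<j$.
\end{enumerate}
We speak accordingly of cascades of \textit{kind} (I) and (II).
\end{Definition}

An $n$-co-matching gives an $n$-cascade of kind (I), by setting $T_i\coloneqq\{a_i\}$ and $Y_i\coloneqq\{b_i\}$. We define the \textit{cascade formula} $\delta_n\coloneqq\neg(p_n\land\Box^n\Delta_n)$, where
\[
\Delta_n\coloneqq\bigwedge_{1\leq i<j\leq n}\big((p_j\to\Diamond q_i)\land(q_j\to\Diamond p_i)\big)\land\bigwedge_{1\leq i\leq n}\neg(p_i\land\Diamond q_i).
\]

\begin{Lemma}[Cascade Lemma]\label{lem formula}
A graph refutes $\delta_n$ iff it has an $n$-cascade of kind \textup{(I)}.
\end{Lemma}

\begin{proof}
Given such a cascade, interpret $p_i$ as $T_i$ and $q_i$ as $Y_i$. Then $\Delta_n$ holds everywhere, so $\delta_n$ fails on $T_n$.

Conversely, suppose that $\delta_n$ fails at a point $x$ of some model. By reflexivity, $\Delta_n$ holds at all points within distance $n$ of $x$. Let $T_i$ and $Y_i$ consist of the points within distance $n-i$ of $x$ that satisfy $p_i$ and $q_i$, respectively. Then $x\in T_n$. Since $i<j$ implies $n-j+1\leq n-i$, the other conditions follow from $\Delta_n$.
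\end{proof}

\subsection{Decompositions}

In a tree model, a deeper level can cancel an edge that a higher level would create. We need a variant in which levels can only add edges.

\begin{Definition}
A \textit{$(d,k)$-decomposition} of a frame $(W,R)$ consists of equivalence relations $E_1\supseteq\dots\supseteq E_d$ on $W$, a map $s$ from $W$ to a set of at most $k$ sorts, and symmetric relations $H_1,\dots,H_d$ on the sorts, such that
\[
uRv\iff\exists l\leq d\;\big(uE_lv\text{ and }s(u)\,H_l\,s(v)\big).
\]
\end{Definition}

Such a frame is symmetric, but need not be reflexive. We allow $d=0$, in which case $R=\emptyset$. The disjoint union of two frames with $(d,k)$-decompositions has a $(d,2k)$-decomposition.

\begin{Lemma}\label{lem positive}
If a graph has a tree model of height $d$ with $k$ sorts and contains no $n$-co-matching, then it has a $\big(d+1,\,k(nk^2+1)^d\big)$-decomposition.
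\end{Lemma}

\begin{proof}
For $l\leq d$, call an $E_{l+1}$-class \textit{exceptional} if it contains nonadjacent points $u,v$ with $s(u)\,H_l\,s(v)$. Suppose that an $E_l$-class included $nk^2$ exceptional classes. Then $n$ of them would have witnesses $u_i,v_i$ with the same pair of sorts, and these would form an $n$-co-matching. So, inside each $E_l$-class, we can give the exceptional classes distinct labels from $\{1,\dots,nk^2\}$, and give the other $E_{l+1}$-classes the label $0$. Let $\lambda_l(v)$ be the label of the $E_{l+1}$-class of $v$.

The new sort of $v$ is $(s(v),\lambda_1(v),\dots,\lambda_d(v))$. For $l\leq d$, let $H'_l$ relate the new sorts of $u$ and $v$ iff $s(u)\,H_l\,s(v)$ and it is not the case that $\lambda_l(u)=\lambda_l(v)\neq0$. Let $H'_{d+1}$ be total. As $E_{d+1}$ is the identity, the last level yields exactly the loops.

Let $(u,v)\in E_l\smallsetminus E_{l+1}$. These points do not share a nonzero label $\lambda_l$, so they are adjacent iff their new sorts are related by $H_l'$. Next, let $uE_{l+1}v$, and suppose that the new sorts are related by $H'_l$. Then the common $E_{l+1}$-class has label $0$, so $u$ and $v$ are adjacent. Thus we have obtained a decomposition.
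\end{proof}

\begin{Lemma}\label{lem descent}
Let $f(0,k)\coloneqq2$ and $f(d+1,k)\coloneqq4^kf(d,k)+2$. A frame with a $(d,k)$-decomposition has no $f(d,k)$-cascade of either kind.
\end{Lemma}

\begin{proof}
We use induction on $d$. A frame without edges has no $2$-cascade. Let $d\geq1$, and suppose that the sets $T_i,Y_i$ form an $n$-cascade, where $n\coloneqq f(d,k)$. No edge leaves an $E_1$-class. So, by restricting to the $E_1$-class of a point of $T_n$, we may assume that $E_1$ is total.

For both kinds, $T_i\neq\emptyset$ whenever $i\leq n-2$. Among these indices, choose a set $J$ of size $f(d-1,k)\geq2$ on which the pair $(s[T_i],s[Y_i])$ is constant. Suppose that $H_1$ related a sort in its first component to a sort in its second. Then there would be an edge between $T_i$ and $Y_j$ for all $i,j\in J$, which is impossible for both kinds. Hence all edges between these sets come from the levels $2,\dots,d$. So the sets indexed by $J$ form an $f(d-1,k)$-cascade in a frame with a $(d-1,k)$-decomposition, a contradiction.
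\end{proof}

\section{Extensions of $\KTB$ of finite modal depth}

This section is devoted to the following result.

\begin{Theorem}\label{thm main}
Let $L$ be an extension of $\KTB$. If $L$ is locally tabular and $\delta_n\in L$ for some $n\geq2$, then $L$ has finite modal depth. If $L$ is a subframe logic, then the converse holds as well.
\end{Theorem}

We say that $L$ \textit{omits co-matchings} if, for some $n$, no finite frame of $L$ contains an $n$-co-matching. The same terminology applies to ladders and twin paths. The proof is divided as follows:
\begin{itemize}
\item Step 1: a locally tabular extension of $\KTB$ contains a cascade formula iff it omits co-matchings iff its finite frames have decompositions of bounded size;
\item Step 2: a subframe extension of $\KTB$ that does not omit co-matchings has infinite modal depth;
\item Step 3: the depth of a frame is bounded in terms of the size of a decomposition.
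\end{itemize}

\subsection{Step 1}

\begin{Lemma}\label{lem ladders}
Every locally tabular extension $L$ of $\KTB$ omits ladders and twin paths.
\end{Lemma}

\begin{proof}
Let $r$ be the number of formulas in three variables up to $L$-equivalence. In a frame of $L$, any three sets generate at most $r$ sets under the Boolean operations and $\Diamond$. So it suffices to generate $n$ distinct sets from three, given an $n$-ladder or an $n$-twin path. Put $A\coloneqq\{a_1,\dots,a_n\}$ and $B\coloneqq\{b_1,\dots,b_n\}$.

For a ladder, start from $B$ and the sets of the $a_i$ with even and with odd index. Let $B_j\coloneqq\{b_j,\dots,b_n\}$, and suppose that $B_j$ has been generated, where $j<n$. Then so has
\[
A\smallsetminus\Diamond(B\smallsetminus B_j)=\{a_j,\dots,a_n\}.
\]
Let $X$ be the part of this set whose indices have the parity of $j+1$. Then $B\cap\Diamond X=B_{j+1}$.

For a twin path, let $P_i\coloneqq\{a_i,b_i\}$, and start from $A$, $B$ and $P_1$. For $i<n$, the set $P_{i+1}$ consists of the points of $(A\cup B)\smallsetminus(P_1\cup\dots\cup P_i)$ that belong to exactly one of $\Diamond(P_i\cap A)$ and $\Diamond(P_i\cap B)$.
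\end{proof}

\begin{Proposition}\label{prop step1}
For a locally tabular extension $L$ of $\KTB$, the following conditions are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\delta_n\in L$ for some $n\geq2$;
\item $L$ omits co-matchings;
\item there are $d,k\geq1$ such that every finite frame of $L$ has a $(d,k)$-decomposition.
\end{enumerate}
\end{Proposition}

\begin{proof}
A graph containing an $n$-co-matching refutes $\delta_n$ by Lemma \ref{lem formula}, so (i) implies (ii). By Lemma \ref{lem ladders} and Corollary \ref{cor Mah}, the finite frames of $L$ have bounded shrub-depth. So (ii) implies (iii) by Lemma \ref{lem positive}. Under (iii), Lemmas \ref{lem descent} and \ref{lem formula} show that $\delta_{f(d,k)}$ is valid in all finite frames of $L$. As $L$ has the FMP, (i) follows.
\end{proof}

\subsection{Step 2}

\begin{Proposition}\label{prop step2}
If a subframe extension $L$ of $\KTB$ does not omit co-matchings, then $L\subseteq\LO$ or $L\subseteq\LS$. In particular, $L$ has infinite modal depth.
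\end{Proposition}

\begin{proof}
By two applications of Ramsey's Theorem, a sufficiently large co-matching has some $\M_n^{\alpha\beta}$ as an induced subgraph. One pair $(\alpha,\beta)$ occurs for infinitely many $n$. As $L$ is a subframe logic, $\M_n^{\alpha\beta}$ is a frame of $L$ for this pair and every $n$. If $\alpha=\beta=1$, then $L\subseteq\LO$. If $\alpha\neq\beta$, then $L\subseteq\LS$.

Suppose that $\alpha=\beta=0$. Index $\M^{00}_{2n}$ by the pairs $(i,\epsilon)$ with $i\leq n$ and $\epsilon\in\{0,1\}$. Identify these pairs with the points of $\Oc_n$, so that $(i,0)$ and $(i,1)$ are partners. The map given by
\[
a_{(i,\epsilon)}\mapsto(i,\epsilon)\qquad\text{and}\qquad b_{(i,\epsilon)}\mapsto(i,1-\epsilon)
\]
sends the neighbors of each point onto the neighbors of its image. So it is a p-morphism onto $\Oc_n$, and again $L\subseteq\LO$. The last assertion follows from Theorem \ref{thm counter}.
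\end{proof}

\subsection{Step 3}

The difficulty in this step is that a coloring need not respect the sorts. A point can imitate a point of another sort for many rounds, using edges from deeper levels in place of the edges of the first level. We will show that a long refinement can always be reproduced with one level less, unless the imitations fail often enough to create a cascade.

\begin{Proposition}\label{prop step3}
For all $d,k\geq1$ there is $N(d,k)$ such that $dp(\F)\leq N(d,k)$ for every finite frame $\F$ with a $(d,k)$-decomposition.
\end{Proposition}

\begin{proof}
We use induction on $d$, for all $k$ simultaneously. The same argument covers the case $d=1$ and the inductive step. Put
\[
K\coloneqq2k,\qquad k'\coloneqq K(K^2+2)8^K,\qquad m\coloneqq\begin{cases}K^2+2&\text{if }d=1,\\N(d-1,k')+1&\text{if }d>1.\end{cases}
\]
By Ramsey's Theorem, choose $\rho$ such that every $2$-coloring of the pairs from a $\rho$-element set has a homogeneous subset of size $f(d,K)$. Finally, put
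\[
M\coloneqq K\rho(m+3)\qquad\text{and}\qquad N\coloneqq N(d,k)\coloneqq(K^2+1)(M+2).
\]

Suppose that $\F=(W,R)$ has a $(d,k)$-decomposition and a coloring with ${\equiv_N}\neq{\equiv_{N+1}}$. The $E_1$-classes of two points witnessing this inequality form a generated subframe, to which we restrict. By recording the $E_1$-class in the sort, we may then assume that $E_1$ is total and that there are at most $K$ sorts.

Write $uHv$ for $s(u)\,H_1\,s(v)$, so that $H\subseteq R$. A \textit{block} is an $E_2$-class if $d>1$, and a singleton if $d=1$. Every edge outside $H$ lies within a block.

Two sorts are \textit{linked at time $j$} if some class of $\equiv_j$ contains points of both. This relation decreases with $j$, so it changes at most $K^2$ times. Hence it is constant on some interval $[a,a+M+1]\subseteq[0,N]$. From now on, \textit{linked} refers to this interval, and $\ell\coloneqq a+M$.

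A sort $\sigma$ \textit{reaches} a point $v$ if $\sigma\,H_1\,s(v')$ for some $v'\equiv_\ell v$. In this case every point of sort $\sigma$ sees $[v]_\ell$. We call $v$ \textit{regular} if, for all linked sorts $\sigma$ and $\sigma'$, the sort $\sigma$ reaches $v$ iff $\sigma'$ does. For each ordered pair $(\sigma,\sigma')$ of linked sorts, choose a point $u_{\sigma\sigma'}$ of sort $\sigma$ that is $\equiv_{\ell+1}$-equivalent to a point of sort $\sigma'$. Let $U$ be the union of the blocks of these points. It consists of at most $K^2$ blocks.

\begin{Claim}\label{claim1}
If $v$ is not regular, then $[v]_\ell$ meets $U$.
\end{Claim}

There are linked sorts such that $\sigma'$ reaches $v$ and $\sigma$ does not. Every point of sort $\sigma'$ sees $[v]_\ell$, and therefore so does $u_{\sigma\sigma'}$. An edge witnessing this is not in $H$, because $\sigma$ does not reach $v$. So it lies in the block of $u_{\sigma\sigma'}$, which proves the claim.

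\medskip

Consider the $K\rho$ times $\tau=a+1+i(m+3)$, where $0\leq i<K\rho$. Each of them satisfies $a<\tau$ and $\tau+m<\ell$. For such a time $\tau$, define the symmetric relation
\[
Z_\tau\coloneqq\{(u,v)\colon u'Hv'\text{ for some }u'\equiv_\tau u\text{ and }v'\equiv_\tau v,\text{ at least one of which is regular}\}.
\]

\begin{Claim}\label{claim2}
For one of these times $\tau$, the point $u$ sees $[v]_{\tau+m}$ for all $(u,v)\in Z_\tau$.
\end{Claim}

Suppose not. Then for each $\tau$ there is $(y,z)\in Z_\tau$ such that there is no edge between $[y]_{\tau+m+1}$ and $[z]_{\tau+m+1}$. This statement is symmetric in $y$ and $z$. So we may assume that $y'Hg$ for some $y'\equiv_\tau y$ and some regular $g\equiv_\tau z$. The sort of $y'$ reaches $g$ and is linked to the sort of $y$. Hence the sort of $y$ reaches $g$. In particular, $y$ has a neighbor in $[g]_\ell\subseteq[z]_\tau$. It follows that $z$ has a neighbor $x\equiv_{\tau-1}y$. As $\tau-1\geq a$, the sorts of $x$ and $y$ are linked.

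Choose times $\tau_1<\dots<\tau_\rho$ for which the points $y$ have the same sort $\sigma$. Denote the corresponding points by $x_i,y_i,z_i,g_i$, and put
\[
T_i\coloneqq[z_i]_{\tau_i+m+1},\qquad Y_i\coloneqq[y_i]_{\tau_i+m+1},\qquad X_i\coloneqq[x_i]_{\tau_i+m+2}.
\]
By construction, there is no edge between $Y_i$ and $T_i$, while every point of $X_i$ sees $T_i$.

Let $i<j$, so that $\tau_j-1\geq\tau_i+m+2$. The sort $\sigma$ of $y_i$ reaches $g_j$. Since $g_j$ is regular, so does the sort of $x_i$. Thus each of $x_i$ and $y_i$ has a neighbor in $[g_j]_\ell\subseteq[z_j]_{\tau_j}$. As $T_j\subseteq[z_j]_{\tau_j}$, every point of $T_j$ sees both $[x_i]_{\tau_j-1}\subseteq X_i$ and $[y_i]_{\tau_j-1}\subseteq Y_i$. Moreover, $X_j\cup Y_j\subseteq[y_j]_{\tau_j-1}$, so either all points of $X_j\cup Y_j$ see $T_i$, or none does.

By the choice of $\rho$, there are $f(d,K)$ indices such that the same alternative holds for all pairs $i<j$ among them. In the first case, the sets $T_i,Y_i$ with these indices form a cascade of kind (I). In the second, the sets $T_i,X_i$ form a cascade of kind (II). Both cases contradict Lemma \ref{lem descent}, which proves the claim.

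\medskip

Fix $\tau$ as in Claim \ref{claim2}. Since $\tau+m\leq N$, there are two points that are equivalent under $\equiv_{\tau+m-1}$ but not under $\equiv_{\tau+m}$. Let $W'$ be the union of $U$ and their blocks. Define
\[
H^+\coloneqq\{(u,v)\colon u'Hv'\text{ for some }u'\equiv_\ell u\text{ and }v'\equiv_\ell v\},
\]
and let $R'$ be the restriction of $(R\cup H^+)\smallsetminus Z_\tau$ to $W'$. Color the frame $\F'\coloneqq(W',R')$ by the restriction of $\equiv_\tau$, and denote the refinements of this coloring in $\F'$ by $\approx_j$.

\begin{Claim}\label{claim3}
For every $j\leq m$, the relation $\approx_j$ is the restriction of $\equiv_{\tau+j}$ to $W'$.
\end{Claim}

The case $j=0$ holds by definition. Assume the claim for some $j<m$. Let $u\in W'$, and let $D$ be a class of $\equiv_{\tau+j}$. The set $\{u\}\times D$ is either included in $Z_\tau$ or disjoint from it, and which case occurs depends only on $[u]_\tau$ and $D$. In the first case, $u$ sees $D$ in $\F$ by Claim \ref{claim2}, and $u$ has no $R'$-neighbor in $D$.

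In the second case, we show that $u$ sees $D$ in $\F$ iff $u$ sees $D\cap W'$ in $\F'$. Suppose that $uRv$ and $v\in D$. If $(u,v)\notin H$, then $v$ lies in the block of $u$, and $uR'v$. If $uHv$, then $v$ is not regular, because $(u,v)\notin Z_\tau$. By Claim \ref{claim1} there is $v'\in U$ with $v'\equiv_\ell v$. Then $v'\in D$ and $uH^+v'$, so $uR'v'$. Conversely, suppose that $uR'v$ and $v\in D$. If $uRv$, we are done. Otherwise $uH^+v$, so some point of $[u]_\ell$ sees $[v]_\ell$ in $\F$. Hence $u$ sees $[v]_{\ell-1}\subseteq D$ in $\F$.

Therefore, two $\equiv_{\tau+j}$-equivalent points of $W'$ see the same classes of $\equiv_{\tau+j}$ in $\F$ iff they see the same classes of $\approx_j$ in $\F'$. This proves the claim.

\medskip

By Claim \ref{claim3} and the choice of $W'$, we have $dp(\F')\geq m$. If $d=1$, then $W'$ has at most $K^2+2=m$ points, a contradiction. Let $d>1$. Give each $v\in W'$ a new sort, which records:
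\begin{itemize}
\item the sort $s(v)$ and the block of $v$;
\item the set of sorts that occur in $[v]_\ell$;
\item the sets of sorts of the regular and of the nonregular points of $[v]_\tau$.
\end{itemize}
There are at most $k'$ new sorts. Whether a pair of points of $W'$ belongs to $H$, $H^+$, $Z_\tau$ or $E_2$ depends only on their new sorts. So the first two levels can be merged with $H^+$ into a single level, and $Z_\tau$ can be removed from every level. This gives a $(d-1,k')$-decomposition of $\F'$, whose equivalence relations are the total relation on $W'$ and the restrictions of $E_3,\dots,E_d$. Hence $dp(\F')\leq N(d-1,k')<m$, a contradiction.
\end{proof}

\begin{Remark}
Symmetry is essential here. On the points $a_i,b_i$ $(i\leq n)$, let $uRv$ iff $u=v$, or $v$ is some $b_j$, or $(u,v)$ is some $(b_i,a_i)$. This frame would have a $(2,2)$-decomposition if nonsymmetric relations $H_l$ were allowed. But consider the coloring with classes $\{a_1\}$, $\{b_n\}$ and $\{b_i,a_{i+1}\}$ for $i<n$. The class $\{b_i,a_{i+1}\}$ is first split by $\equiv_i$.
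\end{Remark}

\subsection{The proof of Theorem \ref{thm main} and a criterion for finite modal depth}

\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose that $L$ is locally tabular and contains some $\delta_n$. By Proposition \ref{prop step1}, its finite frames have $(d,k)$-decompositions for some fixed $d$ and $k$. By Proposition \ref{prop step3}, the disjoint union of any two of them has depth at most $N(d,2k)$. As $L$ has the FMP, Lemma \ref{lem depth} shows that $L$ has finite modal depth.

Conversely, let $L$ be a subframe logic of finite modal depth. Then $L$ is locally tabular, and it omits co-matchings by Proposition \ref{prop step2}. So it contains some $\delta_n$ by Proposition \ref{prop step1}.
\end{proof}

\begin{Corollary}\label{cor criterion}
For a subframe extension $L$ of $\KTB$, the following conditions are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $L$ has finite modal depth;
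\item $L$ has the FMP and omits ladders, twin paths and co-matchings;
\item $L$ is locally tabular and $\delta_n\in L$ for some $n\geq2$;
\item $L$ is locally tabular, $L\nsubseteq\LO$ and $L\nsubseteq\LS$.
\end{enumerate}
Consequently, there is an algorithm which, given a formula $\varphi$ such that $\KTB+\varphi$ is a locally tabular subframe logic, decides whether this logic has finite modal depth.
\end{Corollary}

\begin{proof}
Conditions (i) and (iii) are equivalent by Theorem \ref{thm main}. Condition (iii) implies (ii) by Lemma \ref{lem ladders} and Proposition \ref{prop step1}. Under (ii), Corollary \ref{cor Mah} and Lemma \ref{lem positive} give decompositions of bounded size for the finite frames of $L$. Then (i) follows from Proposition \ref{prop step3} and Lemma \ref{lem depth}. Finally, (i) implies (iv) by Theorem \ref{thm counter}, and (iv) implies (iii) by Propositions \ref{prop step2} and \ref{prop step1}. The algorithm tests whether $\varphi$ belongs to one of the decidable logics $\LO$ and $\LS$.
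\end{proof}

The last assertion is an analogue of the decidability result that Martins and Moraschini \cite{MM} derived from the comb criterion. There is, however, a difference between the two settings. A comb that embeds in a co-tree is also a bi-p-morphic image of it \cite{BMM}, so the comb criterion applies to all extensions. A co-matching, on the other hand, can be made harmless by the points around it.

\begin{Example}\label{ex hubs}
For $n\geq2$, obtain $\G_n$ from $\Oc_n$ by adding points $c_1,\dots,c_n$, where $c_i$ is adjacent only to $a_i$, $b_i$ and itself. The logic of these graphs does not omit co-matchings. We show that it nevertheless has finite modal depth. Fix a coloring of $\G_n$, and let $A$ be the set of points of $\Oc_n$.

Suppose first that at least five classes of $\equiv_j$ meet $A$. A point of $A$ sees at least four of them, and each $c_i$ sees at most three. So $\equiv_{j+1}$ separates $A$ from its complement. Let the \textit{type} of $i$ consist of $[c_i]_{j+1}$ and $\{[a_i]_{j+1},[b_i]_{j+1}\}$. Put $u\approx v$ if $u\equiv_{j+1}v$ and the indices of $u$ and $v$ have the same type. The class $[c_i]_{j+2}$ determines the type of $i$, so $\equiv_{j+3}$ is included in $\approx$.

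If $u\approx v$ are distinct points of $A$, then their partners are distinct and $\approx$-equivalent. So both $u$ and $v$ see all classes of $\approx$ inside $A$. It follows that $\approx$-equivalent points always see the same classes of $\approx$. Hence $\approx$ is included in every refinement, and ${\equiv_{j+3}}={\equiv_{j+4}}$.

It remains to bound the number of rounds during which at most four classes meet $A$. In this period, the partition of $A$ changes at most three times. Suppose that it is constant from $j$ to $j'$. Two $\equiv_j$-equivalent points $c_i$ whose neighbors in $A$ meet the same classes remain equivalent until $j'$. So a class of $\equiv_j$ that misses $A$ is not split between $j+1$ and $j'$, while each of the other classes falls into at most $1+4+\binom42$ parts. Thus at most $40$ proper refinements occur between $j+1$ and $j'$. We conclude that $dp(\G_n)\leq d$ for some $d$ independent of $n$.

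Finally, color $\G_n\uplus\G_{n'}$. If no class of $\equiv_{d+4}$ meets both components, then ${\equiv_{d+4}}={\equiv_{d+5}}$. Otherwise, since both components have diameter at most $3$, every class of $\equiv_{d+1}$ meets both. As $\equiv_d$ and $\equiv_{d+1}$ agree on each component, they then agree everywhere. By Lemma \ref{lem depth}, the logic has modal depth at most $d+4$.
\end{Example}

In particular, finite modal depth is not inherited by the logic of the induced subframes. We do not have a necessary and sufficient condition for the extensions of $\KTB$ that are not subframe logics. The table below sets our results beside the known ones for transitive logics.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{|>{\centering\arraybackslash}X|>{\centering\arraybackslash}X|}
\hline
Extensions of $\mathsf{K4}$ & Extensions of $\KTB$\\
\hline
Local tabularity implies finite modal depth & Local tabularity does not imply finite modal depth\\
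\hline
Finite modal depth is equivalent to finite height & For subframe logics with the FMP, it is equivalent to omitting ladders, twin paths and co-matchings\\
\hline
Finite modal depth passes to induced subframes & Finite modal depth does not pass to induced subframes\\
\hline
\end{tabularx}
\end{center}

\end{document}
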